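# Kolmogorov measure in intrinsic Lipschitz domains without translation invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Litsgård and Nyström proved that the parabolic measure of a Kolmogorov operator is an $A_\infty$ weight under Carleson conditions on the coefficients and on the boundary $x_m=\psi$. They assumed that the coefficients are symmetric and that neither the coefficients nor $\psi$ depend on $y_m$. We remove these assumptions, and we allow measurable coefficients and a singular drift. The measure is then always weak-$A_\infty$, and the Dirichlet problem is solvable in $L^s$ for large $s$. The measure is doubling and $A_\infty$ if the $C^{1/3}$ seminorm of $\psi$ in $y_m$ is small, with no further condition on the coefficients. This smallness cannot be dropped: doubling fails for Kolmogorov's operator in a domain bounded by a smooth cubic hypersurface.

## 1. Introduction

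### 1.1. Setting

Let $m\ge1$. Write $p=(X,Y,t)\in\mathbb R^m\times\mathbb R^m\times\mathbb R$, with $X=(x,x_m)$ and $Y=(y,y_m)$. The symbols $\nabla$, $\operatorname{div}$ and $\partial_i$ refer to $X$. We study
$$\mathcal L=\operatorname{div}(A\nabla)+b\cdot\nabla+T,\qquad T=X\cdot\nabla_Y-\partial_t .$$
Kolmogorov's operator $\mathcal K$ is the case $(A,b)=(\mathrm{Id},0)$. A *solution* is a continuous function $u$ with $\nabla u\in L^2_{\rm loc}$ and $\mathcal Lu=0$ in distributions.

The fields $\partial_i$, $T$, $\partial_{y_i}$ are left invariant, and homogeneous of degrees $1,2,3$, for
$$(\tilde X,\tilde Y,\tilde t)\circ(X,Y,t)=(\tilde X+X,\tilde Y+Y-t\tilde X,\tilde t+t),\qquad D_r(X,Y,t)=(rX,r^3Y,r^2t).$$
Put
$$\|p\|=\max\{|X|,\,|Y+tX/2|^{1/3},\,|t|^{1/2}\},\qquad [p]=|x|+|Y|^{1/3}+|t|^{1/2}.$$
The quantity $Y+tX/2$ changes sign under inversion, and is additive under $\circ$ up to the term $(\tilde tX-t\tilde X)/2$. Hence $d(p,q)=\|q^{-1}\circ p\|$ is a metric. It is comparable to the quasi-distance of [LN1]. Its open balls are written $B(p,r)$.

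Let $\Omega=\{x_m>\psi(x,Y,t)\}$ with $\psi$ continuous. Set $\Sigma=\partial\Omega$, $\delta(p)=d(p,\Sigma)$, $\Delta(q,r)=\Sigma\cap B(q,r)$ and $n=4m+1$. Let $\sigma$ be the measure $dx\,dY\,dt$ carried to $\Sigma$. With $B_p=B(p,\delta(p)/30)$, define
$$\alpha(p)^2=\inf_{A_0}\frac1{|B_p|}\int_{B_p}|A-A_0|^2,\qquad 
\beta(q,r)^2=\inf_\ell\ r^{-n-2}\int_{\Delta(q,r)}|x_m-\ell(x)|^2\,d\sigma .$$
Here $A_0$ ranges over constant matrices and $\ell$ over affine functions of $x$. We assume the following, with $M,\kappa\ge1$ and $\Gamma<\infty$ arbitrary.

**(L)** $|x_m(q')-x_m(q)|\le M[q^{-1}\circ q']$ for all $q,q'\in\Sigma$.

**(A)** $A$ and $b$ are real and measurable on $\Omega$, with $A\xi\cdot\xi\ge\kappa^{-1}|\xi|^2$, $|A\xi|\le\kappa|\xi|$ and $\delta|b|\le\kappa$.

**(C)** For all $q\in\Sigma$ and $R>0$,
$$\int_{\Omega\cap B(q,R)}(\alpha^2+\delta^2|b|^2)\frac{dp}{\delta}+\int_0^R\!\!\int_{\Delta(q,R)}\beta(q',r)^2\,\frac{d\sigma(q')\,dr}{r}\le\Gamma R^n .$$

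Up to the value of $M$, (L) is the intrinsic Lipschitz condition of [LN2, N2]. It makes $\sigma$ comparable to the surface measure of [LN1]. Unless indicated otherwise, constants depend only on $m,M,\kappa,\Gamma$. We use the reference points
$$P_r(q)=q\circ D_r(\Lambda e_m,-\tfrac23\Lambda e_m,1),$$
called $A^+_{r,\Lambda}(q)$ in [LN1]. The large constant $\Lambda=\Lambda(M)$ is fixed in Section 2.

### 1.2. Previous results

For $\mathcal K$ and $\psi$ independent of $y_m$, Nyström and Polidoro [NP] proved that parabolic measure is doubling. Nyström [N1] proved that it is $A_\infty$ under a Carleson condition on $\psi$.

Litsgård and Nyström extended doubling [LN2] and the $A_\infty$ property [LN1] to variable coefficients. The main theorem of [LN1] is estimate (1.1) below, for dyadic cubes, under these hypotheses:

* $\psi$ is independent of $y_m$ and satisfies a Lipschitz and a Carleson condition;
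* $b=0$, and $A$ is smooth, uniformly elliptic, symmetric and independent of $y_m$;
* $|\nabla A|^2\delta\,dp$ and $|TA|^2\delta^3\,dp$ are Carleson measures.

These hypotheses imply ours (Section 8). The paper [LN3] studies the Dirichlet problem with Lebesgue data when the domain and coefficients depend on $X$ alone.

Recently Nyström [N2] proved boundary Harnack inequalities for the constant-coefficient operator $\mathcal K$ when $\psi$ has small $C^{1/3}$ seminorm in $y_m$. To my knowledge, no absolute continuity theorem was known when $A$ or $\psi$ depends on $y_m$, nor was it known whether doubling requires any restriction in $y_m$.

### 1.3. New results

**Theorem 1.** *Assume (L), (A), (C). For each $f\in C_c(\Sigma)$ there is a unique bounded solution $u_f\in C(\overline\Omega)$ equal to $f$ on $\Sigma$, and $u_f(p)=\int f\,d\omega^p$ for probability measures $\omega^p$. There are $C$ and $\theta\in(0,1)$ such that the following hold.*

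*(a) If $q\in\Sigma$, $E\subset\Delta(q,r)$ is Borel and $p\in\Omega\setminus B(q,2r)$, then*
$$\omega^p(E)\le C\Big(\frac{\sigma(E)}{\sigma(\Delta(q,r))}\Big)^\theta\omega^p(\Delta(q,2r)).$$

*(b) Let $1/\theta<s<\infty$, $K>1$ and $f\in L^s(\sigma)$. Then $u_f(p)=\int f\,d\omega^p$ is a solution. For $\sigma$-a.e. $q$ it tends to $f(q)$ as $p\to q$ in the cone $\{d(p,q)<K\delta(p)\}$. The supremum $N_*u_f(q)$ of $|u_f|$ over this cone satisfies $\|N_*u_f\|_{L^s}\le C_{s,K}\|f\|_{L^s}$.*

*(c) For $q_0\in\Sigma$ and $R_0>0$, the measures $\omega^{P_{R_0}(q_0)}$ and $\sigma$ are mutually absolutely continuous on $\Delta(q_0,R_0/4)$.*

**Theorem 2.** *Assume (L), (A), (C). There are $\varepsilon_0,c,\theta,C>0$ with the following property. Let $q_0\in\Sigma$, $R_0>0$ and $\omega=\omega^{P_{R_0}(q_0)}$. Suppose that*
$$|\psi(x,y,y_m,t)-\psi(x,y,y_m',t)|\le\varepsilon_0|y_m-y_m'|^{1/3}\tag{S}$$
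*whenever $|y_m-y_m'|\le R_0^3$. Then $\omega(\Delta(q,2r))\le C\omega(\Delta(q,r))$ for all $q\in\Delta(q_0,R_0/4)$ and $r>0$. Moreover,*
$$C^{-1}\Big(\frac{\sigma(E)}{\sigma(Q)}\Big)^{1/\theta}\le\frac{\omega(E)}{\omega(Q)}\le C\Big(\frac{\sigma(E)}{\sigma(Q)}\Big)^{\theta}\tag{1.1}$$
*for every surface ball or dyadic cube $Q\subset\Delta(q_0,cR_0)$ and every Borel set $E\subset Q$.*

Dyadic cubes are Christ cubes, as in [LN1]. Theorem 2 contains the main theorem of [LN1]. It requires no smallness in the dependence of $A$ or $b$ on $y_m$.

**Theorem 3.** *For $k\ge1$ the domain $\Omega_k=\{x_m^3+36k\,y_m>0\}$ and the operator $\mathcal K$ satisfy (L), (A), (C). Let $q_r=(re_m,-r^3e_m/(36k),0)\in\partial\Omega_k$. If $k$ is large, depending only on $m$, then for every pole $P\in\Omega_k$ with $y_m<0<t$,*
$$\frac{\omega^P(\Delta(q_r,r))}{\omega^P(\Delta(q_r,2r))}\longrightarrow0\qquad(r\to0).$$

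These poles include all $P_{R_0}(0)$. So without (S), both doubling and (1.1) for surface balls can fail, and Theorem 1(a) cannot be upgraded to $A_\infty$.

### 1.4. Method and credits

The proof in [LN1] uses doubling, which by Theorem 3 is unavailable. We instead construct an approximate adjoint solution $g\approx\delta$ of the form $\partial_m^2H$. This form makes $Tg$ an exact $X$-divergence, which replaces independence of $y_m$. Testing the equation for the logarithm of a solution against $g$ then bounds $\omega^p$ from below.

The use of the logarithm goes back to Nash and Moser. The normalization of $g$ is related to the division by $a_{mm}$ in Kenig–Pipher [KP]. Conditions like those on $\alpha$ and $b$ are familiar from elliptic and parabolic theory [KP, HL, BTZ]. Section 5 proves a version of the Bennewitz–Lewis criterion [BL]. The choice of an extremal scale in Section 6 follows [FS, SY] and also appears in [N2]. The freedom to displace a Harnack chain in $y_m$ was used in [NP].

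## 2. Preliminaries

**Geometry.** Let $h(p)=x_m-\psi(x,Y,t)$, and let $\pi p\in\Sigma$ be the point with the same $(x,Y,t)$ as $p$. Then $d(p,\pi p)=h(p)$ in $\Omega$.

To *normalize at $(q,r)$*, where $q\in\Sigma$, is to apply the map $p\mapsto D_{1/r}(q^{-1}\circ p)$. This preserves the hypotheses and their constants. It divides $h$ and $\delta$ by $r$, and $\sigma$ by $r^n$.

If $0\in\Sigma$, then (L) gives $|\psi|\le M[p]$, and a uniform modulus of continuity for $\psi$ on each bounded set. Also $[p]\le4\|p\|\le C([p]+|x_m|)$. Thus $\Delta(0,r)$ lies between the graphs over $\{[p]<cr\}$ and $\{[p]<4r\}$. It follows that
$$\sigma(\Delta(q,r))\approx r^n,\qquad \delta\le h\le(1+4M)\delta .$$

**Interior estimates.** We use the local energy estimate, the interior Hölder estimate and the Harnack inequality of [GIMV]. The last one gives $c_H,C>0$, depending only on $m$ and $\kappa$, such that:

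**(H)** If $\rho\le\delta(p)/2$, $u\ge0$ is a solution in $B(p,\rho)$, and $r\le c_H\rho$, then $u(p\circ D_rz)\le Cu(p)$ for all $z\in B((0,0,-1),c_H)$.

Symmetry of $A$ is not needed for these estimates. Where $\xi=\nabla u\ne0$, one may replace $A$ by
$$\frac{A\xi\otimes A\xi}{A\xi\cdot\xi}+\mathrm{Id}-\frac{\xi\otimes\xi}{|\xi|^2},$$
and elsewhere by $\mathrm{Id}$. This matrix is symmetric and uniformly elliptic, and has the same action on $\nabla u$.

The Hölder and energy estimates give *compactness*. A locally bounded sequence of solutions, whose coefficients satisfy (A) uniformly and converge in $L^2_{\rm loc}$, has a subsequence converging locally uniformly to a solution of the limiting equation.

For a solution $u$ and $\Phi\in C^2$ we have, in distributions,
$$\mathcal L\Phi(u)=\Phi''(u)\,A\nabla u\cdot\nabla u.\tag{2.1}$$
To justify this, mollify the equation by averaging over left translations, which commute with $\nabla$ and $T$, and pass to the limit.

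The *maximum principle* holds in bounded open sets $\mathcal O\subset\Omega$. Indeed, suppose $\limsup u\le0$ on $\partial\mathcal O$. Then $w=(u-\epsilon)_+$ has compact support in $\mathcal O$, and (2.1) gives
$$\int e^{-\lambda t}\big(12w^2A\nabla u\cdot\nabla u+\lambda w^4\big)=4\int e^{-\lambda t}w^3\,b\cdot\nabla u .$$
For large $\lambda$ this forces $w=0$.

**Harnack chains.** A *path* is a curve
$$\gamma(s)=\Big(V(s),\,Y_0+\int_0^sV,\,t_0-s\Big),\qquad0\le s\le s_*,$$
whose velocity $V$ is piecewise continuous. When $0\in\Sigma$, put $W_\eta=\{\|p\|\le1/\eta,\ h(p)\ge\eta\}$.

**Lemma 2.1.** *Let $\gamma$ be a path in $W_\eta$ with $s_*\ge\eta$. Let $p,p'\in W_\eta$ have the same $(Y,t)$-coordinates as $\gamma(0),\gamma(s_*)$, respectively. Then $u(p')\le C_\eta u(p)$ for every solution $u\ge0$ in $\Omega\cap B(0,C_\eta)$.*

*Proof.* Redefine $V$ at the endpoints so that $\gamma$ runs from $p$ to $p'$. We first make the velocity uniformly Lipschitz. Note that $s_*\le2\eta^{-2}$.

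Divide $[0,s_*]$ into $k$ equal intervals. On one such interval $J=[s_0,s_1]$, let $\psi_J(x)=\psi(x,Y(s_0),t(s_0))$, which is $M$-Lipschitz. For large $k$ we have $V(J)\subset\{x_m-\psi_J(x)\ge3\eta/4\}$. By Carathéodory's theorem, the mean of $V$ on $J$ is a convex combination $\sum_{i=0}^mc_iV_i$ with $V_i\in\overline{V(J)}$.

Replace $V$ on $J$ by a function that goes from $V(s_0)$ through $V_0,\dots,V_m$ to $V(s_1)$. It rests at $V_i$ for time $(1-1/k)c_i|J|$. Each of its $m+2$ transitions takes time $|J|/(k(m+2))$, during which $x$ and $x_m-\psi_J(x)$ vary linearly. This changes the mean by $O_\eta(1/k)$. Restore the mean by adding a tent function of size $O_\eta(1/k)$ vanishing at $s_0$ and $s_1$.

For $k=k(\eta)$ large we obtain a path $\tilde\gamma$ from $p$ to $p'$ in $\{h\ge\eta/2,\ \|\cdot\|\le C_\eta\}$, with $C_\eta$-Lipschitz velocity. It satisfies
$$\tilde\gamma(s)^{-1}\circ\tilde\gamma(s+r^2)=D_r\big(O_\eta(r),O_\eta(r),-1\big).$$
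A bounded number of applications of (H) finishes the proof. ∎

Still assuming $0\in\Sigma$, define for $j=1,0,-1$
$$\mathcal R_j=\{(X,Y,t):\ |Y+\tfrac23j\Lambda e_m|\le\tfrac14,\ |t-j|\le\tfrac14\}.$$
Let $j\in\{0,1\}$, $p\in\mathcal R_j$ and $p'\in\mathcal R_{j-1}$. If $\Lambda\ge3$, the path of constant velocity joining their $(Y,t)$-coordinates satisfies $x_m\ge\Lambda/3$ and $[\gamma]\le3+\Lambda^{1/3}$. Fix $\Lambda$ so that $\Lambda/3\ge1+M(3+\Lambda^{1/3})$. Then $h\ge1$ on this path, and Lemma 2.1 gives
$$u(p')\le C_\eta u(p)\qquad(p\in\mathcal R_j\cap W_\eta,\quad p'\in\mathcal R_{j-1}\cap W_\eta).\tag{2.2}$$

We have $P_1(0)\in\mathcal R_1$ and $B(0,1/2)\subset\mathcal R_0$. Also $h(P_r(q))\ge r$ and $d(P_r(q),q)=\Lambda r$. Hence every solution $u\ge0$ in $\Omega$ satisfies
$$u(P_{r/(4\Lambda)}(q'))\le Cu(P_r(q))\qquad(q'\in\Delta(q,r/4)).\tag{2.3}$$

## 3. An approximate adjoint solution

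Call a function $F$ on $\Omega$ a *Carleson error* if $\int_{\Omega\cap B(q,R)}|F|^2h^{-1}dp\le CR^n$ for all $q\in\Sigma$ and $R>0$. For a matrix field $S$, write $(\operatorname{div}S)_i=\sum_j\partial_jS_{ij}$.

**Proposition 3.1.** *There are smooth functions $g,G$ and a smooth antisymmetric matrix field $S$ on $\Omega$ such that:*

1. *$g\approx h$, $\partial_mg\approx1$, $|\nabla g|\le C$ and $|S|\le Ch$;*
2. *$Tg=\partial_mG$;*
3. *$G$, $hTg$ and $F:=A^{\mathsf T}\nabla g-e_m-\operatorname{div}S$ are Carleson errors.*

*Proof.* **Step 1: a slowly varying partition of unity.** Let $I=(q_I,r_I)$ range over the pairs in which $r_I\in2^{\mathbb Z}$ and $q_I$ belongs to a fixed maximal $r_I$-separated subset of $\Sigma$.

Choose two smooth cutoffs with values in $[0,1]$. The first, $\phi_0(x,Y,t)$, equals $1$ on $\{[p]\le4\}$ and is supported in $\{[p]<5\}$. The second, $\zeta$, equals $1$ on $[2,3]$ and is supported in $(1,4)$. For large $N$ define, in coordinates normalized at $(q_I,r_I)$,
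$$\tilde\chi_I=\phi_0(x,Y,t)\,\zeta(N^{-1}\log x_m),$$
extended by zero to $x_m\le0$. Let $U_I$ be its support. Until $N$ is fixed, constants do not depend on $N$.

In these coordinates $|x_m-h|\le5M$ on $U_I$. So in the original coordinates,
$$\tfrac12e^Nr_I\le h(p)\le2e^{4N}r_I,\qquad d(\pi p,q_I)\le Cr_I\qquad(p\in U_I).$$
The family $\{U_I\}$ is therefore locally finite in $\Omega$, with overlap at most $CN$. Conversely, $\tilde\chi_I(p)=1$ if $d(\pi p,q_I)\le r_I$ and $2e^{2N}\le h(p)/r_I\le e^{3N}/2$. Hence $\sum_J\tilde\chi_J\approx N$.

For $j=1,2,3$ we have $|\partial_m^j\tilde\chi_I|\le CN^{-1}h^{-j}$. By the quotient rule, the partition of unity $\chi_I=\tilde\chi_I/\sum_J\tilde\chi_J$ satisfies
$$\sum_I|\partial_m^j\chi_I|\le CN^{-1}h^{-j},\qquad j=1,2,3.\tag{3.1}$$

**Step 2: the construction.** Let $\ell_I$ be the minimizer in $\beta(q_I,r_I)$. Put $\lambda_I=x_m-\ell_I(x)$ and $\nu_I=\nabla\lambda_I$. In normalized coordinates $\ell_I$ has bounded $L^2(\Delta(0,1))$ norm, and hence bounded coefficients. Therefore
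$$\nu_I\cdot e_m=1,\qquad|\nu_I|\le C,\qquad|\lambda_I-h|\le Cr_I\le Ce^{-N}h\ \text{ on }U_I.$$

Let $p_I=q_I\circ(r_Ie_m,0,0)$, and let $A_I$ be the mean of $A$ over $B(p_I,\delta(p_I)/100)$. Put
$$a_I=(A_I\nu_I\cdot\nu_I)^{-1},\qquad w_I=a_IA_I^{\mathsf T}\nu_I,\qquad S_I=w_I\otimes e_m-e_m\otimes w_I.$$
Then $a_I\approx1$ and $w_I\cdot\nu_I=1$, so
$$S_I\nu_I=a_IA_I^{\mathsf T}\nu_I-e_m.\tag{3.2}$$
Define
$$H=\frac16\sum_I\chi_Ia_I\lambda_I^3,\qquad g=\partial_m^2H,\qquad G=\partial_mTH-2\partial_{y_m}H,\qquad S=\sum_I\chi_I\lambda_IS_I.$$

Since $\partial_mT-T\partial_m=\partial_{y_m}$, we have $T\partial_m^2=\partial_m^2T-2\partial_m\partial_{y_m}$. This proves assertion 2. By (3.1),
$$g=\sum_I\chi_Ia_I\lambda_I+O(h/N),\qquad\partial_mg=\sum_I\chi_Ia_I+O(1/N).$$
Fix $N$ so large that $g\approx h$ and $\partial_mg\approx1$.

Now $h\approx r_I$ on $U_I$, and $U_I\subset B(q_I,Cr_I)$. By invariance, each product $\mathcal D$ of the fields $\partial_i,T,\partial_{y_i}$ satisfies $|\mathcal D\chi_I|\le C_{\mathcal D}\,h^{-\deg\mathcal D}$. The rest of assertion 1 follows.

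**Step 3: comparison of neighbours.** For a large constant $K$, put
$$U_I^*=B(q_I,Kr_I)\cap\{h\ge r_I/K\},\qquad\epsilon_I^2=\beta(q_I,Kr_I)^2+r_I^{-n-1}\int_{U_I^*}\alpha^2.$$
The sets $U_I^*$ have bounded overlap. The sets $\Delta(q_I,r_I/2)\times(2Kr_I,4Kr_I)$ are pairwise disjoint, and $\beta(q_I,Kr_I)\le C\beta(q',r')$ for $(q',r')$ in the set indexed by $I$. So (C) gives
$$\sum_{I:\,U_I\cap B(q,R)\ne\emptyset}\epsilon_I^2r_I^n\le CR^n.\tag{3.3}$$

We claim that whenever $U_I\cap U_J\neq\emptyset$,
$$|\nu_I-\nu_J|+r_I^{-1}\sup_{U_I}|\lambda_I-\lambda_J|+|A_I-A_J|+\Big(r_I^{-n-1}\int_{U_I}|A-A_I|^2\Big)^{1/2}\le C\epsilon_I.\tag{3.4}$$
Normalize at $(q_I,r_I)$. Then $r_J\approx1$, and $\Delta(q_J,r_J)\subset\Delta(0,K)$ if $K$ is large. Let $\ell$ be the minimizer in $\beta(0,K)$. By minimality of $\ell_J$,
$$\|\ell_J-\ell\|_{L^2(\Delta(q_J,r_J))}\le2\|x_m-\ell\|_{L^2(\Delta(0,K))}\le C\epsilon_I.$$
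This also holds for $J=I$. Equivalence of norms on affine functions bounds the first two terms of (3.4).

Each point of $U_I\cup\{p_J\}$ can be joined to $p_I$ within $\{h\ge c,\ \|\cdot\|\le C\}$ by three line segments: up to a fixed large value of $x_m$, across, and down. Let $z$ be in this region. If $K$ is large, Chebyshev's inequality gives $z'\in B(z,\delta(z)/100)$ with $\alpha(z')\le C\epsilon_I$. Since $B_{z'}\supset B(z,\delta(z)/100)$, the mean square oscillation of $A$ on the latter ball is at most $C\epsilon_I^2$. Chaining boundedly many such balls along the segments, and covering $U_I$ by boundedly many of them, bounds the last two terms.

**Step 4: the errors.** On $U_I$ we have
$$H-\tfrac16a_I\lambda_I^3=\tfrac16\sum_J\chi_J(a_J\lambda_J^3-a_I\lambda_I^3).$$
By (3.4), $|\mathcal D(H-\frac16a_I\lambda_I^3)|\le C_{\mathcal D}\,\epsilon_Ir_I^{3-\deg\mathcal D}$ there. Likewise $|\nabla(S-\lambda_IS_I)|\le C\epsilon_I$. The fields $T$ and $\partial_{y_m}$ annihilate functions of $X$. Thus on $U_I$,
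$$|G|+h|Tg|+|\nabla g-a_I\nu_I|+|\operatorname{div}S-S_I\nu_I|\le C\epsilon_I.$$
By (3.2), also $|F|\le C(\epsilon_I+|A-A_I|)$ on $U_I$. Assertion 3 now follows from (3.3) and (3.4). ∎

## 4. The logarithmic estimate

**Lemma 4.1.** *There is $\eta_1>0$ with the following property. Let $0\in\Sigma$, and let $u\ge0$ be a solution in $\Omega\cap B(0,1)$, continuous on $\overline\Omega\cap B(0,1)$. If $\sigma(\Delta(0,1)\cap\{u<1\})\le\eta_1$, then some $p\in B(0,1)$ has $h(p)\ge\eta_1$ and $u(p)\ge\eta_1$.*

*Proof.* Let $\Theta(s)=1-(1-s)_+^3$. This function is $C^2$ and concave, and $\Theta(s)\le3s$ for $s\ge0$. For $\epsilon\in(0,1)$, to be chosen, put
$$v=\log\frac{1+\epsilon}{\Theta(u)+\epsilon},\qquad L=\log(1+1/\epsilon).$$
Then $0\le v\le L$, and $v=0$ where $u\ge1$. By (2.1) and concavity, $\mathcal Lv\ge A\nabla v\cdot\nabla v$.

Let $\varphi=\xi^2$ with $\xi\in C_c^\infty(\Omega\cap B(0,1))$ and $0\le\xi\le1$. Testing with $g\varphi$ gives
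$$\int g\varphi\,A\nabla v\cdot\nabla v\le-\int A\nabla v\cdot\nabla(g\varphi)+\int g\varphi\,b\cdot\nabla v-\int v\,T(g\varphi).$$
By Proposition 3.1 and the identity $\sum_{i,j}\partial_i\partial_j(\varphi S_{ij})=0$,
$$-\int\varphi\,A\nabla v\cdot\nabla g=\int v\,\partial_m\varphi+\int S\nabla\varphi\cdot\nabla v-\int\varphi\,F\cdot\nabla v,$$
$$-\int v\varphi\,Tg=\int G\varphi\,\partial_mv+\int Gv\,\partial_m\varphi .$$

After these substitutions, the terms on the right that contain $\nabla v$ total at most
$$C\int\big(h|\nabla\xi|+(|F|+|G|+h|b|)\xi\big)\,\xi|\nabla v|.$$
The left side is at least $c\int h\xi^2|\nabla v|^2$, and $F,G,hb$ are Carleson errors. Young's inequality therefore gives
$$-\int v\,\partial_m\varphi\le C+C\int h|\nabla\xi|^2+L\int\big(|G\,\partial_m\varphi|+g|T\varphi|\big),\tag{4.1}$$
with $C$ independent of $\epsilon$.

Fix $c>0$ with $\{[p]\le c,\ 0\le h\le c\}\subset B(0,1/2)$. Fix a nonzero smooth function $\phi(x,Y,t)$, with values in $[0,1]$ and support in $\{[p]<c\}$. For large $K$ and $K'>2K$, take
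$$\xi=\phi\,Z(\log g).$$
Here $Z$ is smooth, is supported in $[-2K',-K]$, and equals $1$ on $[-K',-2K]$. It is monotone on each of the two remaining intervals, and $\int(Z')^2\le8/K$. Since $g\approx h$ and $\partial_mg\approx1$, integration along vertical lines gives
$$\int\phi^2Z'(\log g)^2\,\frac{dp}h\le\frac CK.\tag{4.2}$$
In particular $\int h|\nabla\xi|^2\le C$. Moreover,
$$|G\,\partial_m\varphi|+g|T\varphi|\le C(|G|+h|Tg|)\frac{\phi^2|Z'(\log g)|}{h}+Ce^{-K}\mathbf 1_{B(0,1)}.$$
By Cauchy–Schwarz, (4.2) and Proposition 3.1, the integral of this expression is at most $CK^{-1/2}$.

On each vertical line, $|\partial_m(Z(\log g)^2)|\,dx_m$ is a probability measure on each of the two transition layers. As $K'\to\infty$, the contribution of the lower layer to the left side of (4.1) tends to $-\int_\Sigma v\phi^2d\sigma\ge-L\eta_1$. The upper layer
$$\mathcal U=\{p:\ (x,Y,t)\in\operatorname{supp}\phi,\ e^{-2K}\le g(p)\le e^{-K}\}$$
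contributes at least $(\min_{\mathcal U}v)\int_\Sigma\phi^2d\sigma$. Hence
$$\min_{\mathcal U}v\le C_1(1+LK^{-1/2}+L\eta_1),$$
where $C_1$ is independent of $\epsilon$, $K$ and $\eta_1$.

Choose $\epsilon=\frac12e^{-3C_1}$, then a large $K\ge L^2$, and then $\eta_1\le1/L$. At a minimum point $p$ we get $\Theta(u(p))+\epsilon\ge2\epsilon$, so $u(p)\ge\epsilon/3$. Also $h(p)\ge ce^{-2K}$. Decreasing $\eta_1$ completes the proof. ∎

**Proposition 4.2.** *There are $C_0>1$ and $\eta_0\in(0,1)$ with the following property. Let $p\in\Omega$ and $B=B(p,C_0\delta(p))$. Let $u\ge0$ be a solution in $\Omega\cap B$, continuous on $\overline\Omega\cap B$. If $\sigma(\Sigma\cap B\cap\{u<1\})\le\eta_0\delta(p)^n$, then $u(p)\ge\eta_0$.*

*Proof.* Normalize at $(\pi p,h(p))$, so that $p=(e_m,0,0)\in\mathcal R_0$. Let $q\in\Sigma$ have $(x,Y,t)=(0,\frac23\Lambda e_m,-1)$. Since $\|q\|\le C$, we have $B(q,c)\subset\mathcal R_{-1}$ for a small constant $c$. Apply Lemma 4.1, rescaled to $B(q,c)$, and then (2.2). ∎

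**Corollary 4.3.** *There is $\vartheta>0$ with the following property. Let $p\in\Omega$, and let $u\le1$ be a solution in $\Omega\cap B(p,R)$. Suppose $u$ is continuous up to $\Sigma\cap B(p,R)$ and nonpositive there. Then $u(p)\le C(\delta(p)/R)^\vartheta$.*

*Proof.* We may assume $\delta(p)<R/2$. Let $q\in\Sigma$ be nearest to $p$, and put $\Psi(r)=\sup_{\Omega\cap B(q,r)}u_+$ for $r\le R/2$. If $\Psi(r)>0$, Proposition 4.2 applied to $1-u/\Psi(r)$ gives $\Psi(r/(C_0+1))\le(1-\eta_0)\Psi(r)$. Iterate. ∎

## 5. Proof of Theorem 1

### 5.1. The measures $\omega^p$

Call $(A,b)$ *regular* if it is smooth and equals $(\mathrm{Id},0)$ outside a compact subset of $\Omega$. In that case $\mathcal L$ generates a strong Markov diffusion $\gamma_s$ on $\mathbb R^{2m+1}$. Its trajectories are paths with continuous velocity.

We use two classical facts about this hypoelliptic diffusion. Let $\tau_{\mathcal O}$ be the exit time from an open set $\mathcal O$, and let $f$ be bounded and Borel. First, $\mathbb E^p[f(\gamma_{\tau_{\mathcal O}});\tau_{\mathcal O}<\infty]$ is a smooth solution in $\mathcal O$, by Hörmander's theorem [Hö]. Second, it attains the value of $f$ at each regular boundary point where $f$ is continuous.

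Every $q\in\Sigma$ is a regular boundary point. Indeed, near $q$ the process is the dilation-invariant Kolmogorov diffusion, and $\Omega^c$ contains the open cone $q\circ\{x_m<-M[p]\}$. So Blumenthal's zero-one law applies. This constructs $u_f$ for regular coefficients.

For general coefficients, assume $0\in\Sigma$. Let $\chi$ be a Lipschitz cutoff with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On $\Omega$ put
$$\chi_j=\chi(\|p\|/j)\,(1-\chi(j\delta)),\qquad(A_j,b_j)=\chi_j(A,b)+(1-\chi_j)(\mathrm{Id},0).$$
The oscillation of $\chi_j$ on $B_p$ is at most
$$C(\delta/j)\mathbf 1_{\{\delta\le3j\}}+C\mathbf 1_{\{1/2\le j\delta\le3\}}.$$
Integration along vertical lines shows that this is a Carleson error, uniformly in $j$. So $(A_j,b_j)$ satisfies (A) and (C) uniformly. A fine mollification changes $(A_j,b_j)$ only within a compact subset of $\Omega$, and arbitrarily little in $L^2$. We thus obtain regular coefficients that satisfy (A) and (C) uniformly and converge to $(A,b)$ in $L^2_{\rm loc}$.

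The corresponding solutions with data $f\in C_c(\Sigma)$ are bounded by $\sup|f|$. By Corollary 4.3 they attain their data uniformly in $j$. Compactness yields a solution $u_f\in C(\overline\Omega)$. Corollary 4.3 with $R\to\infty$ shows that it is the only bounded one, so the whole sequence converges.

The functional $f\mapsto u_f(p)$ is linear and positive, and defines a measure $\omega^p$ of mass at most $1$. Apply Corollary 4.3 to $1-u_f$, where $f$ is a cutoff equal to $1$ on $B(p,R/2)$ and supported in $B(p,R)$. This gives
$$\omega^p(\Sigma\cap B(p,R))\ge1-C(\delta(p)/R)^\vartheta.\tag{5.1}$$
Thus $\omega^p$ is a probability measure, and it is the weak limit of the measures of the regular approximations.

By compactness and the monotone class theorem, $p\mapsto\omega^p(E)$ is a solution for every Borel set $E$. By (5.1), it tends to zero at points of $\Sigma\setminus\overline E$. Also by (5.1), there is $K_1\ge2$ such that, for $q\in\Sigma$,
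$$\omega^p(\Delta(q,K_1r))\ge\tfrac12\qquad\text{if }d(p,q)\le2r.\tag{5.2}$$
Proposition 4.2 implies
$$\sigma\big(E\cap B(p,C_0\delta(p))\big)<\eta_0\delta(p)^n\quad\Longrightarrow\quad\omega^p(E)\le1-\eta_0.\tag{5.3}$$
For compact $E$, apply it to $1-u_f$, where $\mathbf 1_E\le f\le1$ and $\sigma(\{f>0\}\setminus E)$ is small. The general case follows by inner regularity.

Finally, *the maximum principle holds for bounded solutions in unbounded open subsets of $\Omega$.* Take $f_R\in C_c(\Sigma)$ with $\mathbf 1_{\Delta(0,R)}\le f_R\le1$. By (5.3), the nonnegative solution $1-u_{f_R}$ is at least $\eta_0$ outside a bounded set. By (5.1), it tends to zero pointwise as $R\to\infty$. Subtract a fixed large multiple of it, use the bounded case, and let $R\to\infty$.

### 5.2. A pointwise bound

For a function $f\ge0$ on $\Sigma$, put
$$\mathfrak m_f(p)=\sup_{r\ge\delta(p)}r^{-n}\int_{\Sigma\cap B(p,r)}f\,d\sigma,\qquad\mathcal Mf(q)=\sup_{r>0}r^{-n}\int_{\Delta(q,r)}f\,d\sigma .$$
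The inequality $\mathfrak m_f(p)\le(1+d(p,p')/\delta(p))^n\,\mathfrak m_f(p')$ shows that $\mathfrak m_f$ is continuous when $f$ is bounded. Similarly,
$$\mathfrak m_f(p)\le(K+1)^n\mathcal Mf(q)\qquad(q\in\Sigma\cap B(p,K\delta(p))).\tag{5.4}$$

**Proposition 5.1.** *There is $\theta\in(0,1)$ such that $\omega^p(E)\le C\,\mathfrak m_{\mathbf 1_E}(p)^\theta$ for all $p\in\Omega$ and all Borel sets $E\subset\Sigma$.*

*Proof.* By inner regularity we may assume $E$ compact. Approximating $\mathbf 1_E$ from above, it suffices to prove $u_f\le C\mathfrak m_f^\theta$ for $f\in C_c(\Sigma)$ with $0\le f\le1$. Put
$$\mathcal O_\lambda=\{p\in\Omega:\mathfrak m_f(p)<\lambda\},\qquad\Psi(\lambda)=\sup_{\mathcal O_\lambda}u_f\le1 .$$
By (5.1), we can fix $K$ with $\omega^p(\Sigma\cap B(p,K\delta(p)))\ge1-\eta_0/2$ for all $p$. Let
$$\lambda'=\frac{\lambda}{2(K+1)^n},\qquad E_\lambda=\{\mathcal Mf>\lambda'\},\qquad w(p)=\omega^p(E_\lambda).$$

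At a point of $\Omega\cap\partial\mathcal O_\lambda$ we have $u_f\le\Psi(\lambda)$, and $w\ge1-\eta_0/2$ by (5.4). At a point $q\in\Sigma\cap\partial\mathcal O_\lambda$ we have $\int_{\Delta(q,r)}f\,d\sigma\le(2r)^n\lambda$ for all $r$, so $f(q)\le C\lambda$. By the maximum principle,
$$u_f\le C\lambda+\frac{\Psi(\lambda)}{1-\eta_0/2}\,w\qquad\text{in }\mathcal O_\lambda.$$

Now let $p\in\mathcal O_{\epsilon\lambda}$, where $\epsilon$ is a small constant. For $q\in\Sigma\cap B(p,C_0\delta(p))$, the radii $r\ge\delta(p)$ contribute at most $(C_0+1)^n\epsilon\lambda\le\lambda'$ to $\mathcal Mf(q)$. The weak $(1,1)$ inequality, applied to $f\mathbf 1_{B(p,(C_0+1)\delta(p))}$, therefore gives
$$\sigma\big(E_\lambda\cap B(p,C_0\delta(p))\big)\le C\epsilon\,\delta(p)^n<\eta_0\delta(p)^n.$$
So $w(p)\le1-\eta_0$ by (5.3). We have shown that
$$\Psi(\epsilon\lambda)\le C\lambda+\frac{1-\eta_0}{1-\eta_0/2}\,\Psi(\lambda).$$
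Iteration gives $\Psi(\lambda)\le C\lambda^\theta$. ∎

### 5.3. Conclusion

*(a)* First let $E\subset\Delta(q',\rho)$. If $d(p,q')=2\rho$, then $\mathfrak m_{\mathbf 1_E}(p)\le\rho^{-n}\sigma(E)$. Proposition 5.1 and (5.2) give
$$\omega^p(E)\le C(\rho^{-n}\sigma(E))^\theta\,\omega^p(\Delta(q',K_1\rho)).$$
By the maximum principle this holds for all $p\in\Omega\setminus B(q',2\rho)$. Now cover $\Delta(q,r)$ by boundedly many such balls, with $q'\in\Delta(q,r)$ and $\rho=r/K_1$, and sum.

*(b)* Choose $1/\theta<s_0<s$. Proposition 5.1 and Chebyshev's inequality give
$$\int|f|\,d\omega^p\le\int_0^\infty\min\Big\{1,\ C\big(\lambda^{-s_0}\mathfrak m_{|f|^{s_0}}(p)\big)^\theta\Big\}\,d\lambda\le C_{s_0}\,\mathfrak m_{|f|^{s_0}}(p)^{1/s_0}.$$
Hence $|u_f(p)|\le C_s\delta(p)^{-n/s}\|f\|_{L^s}$. By (5.4), also $N_*u_f\le C_{s,K}(\mathcal M|f|^{s_0})^{1/s_0}$, and the maximal theorem gives the $L^s$ bound. These two bounds and the density of $C_c(\Sigma)$ show that $u_f$ is a solution with the stated limits almost everywhere.

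*(c)* Proposition 5.1 gives $\omega^p\ll\sigma$. Conversely, let $E\subset\Delta(q_0,R_0/4)$ have $\sigma(E)>0$, and let $q\in E$ be a density point. For small $r$, (5.3) applied to $\Sigma\setminus E$ gives $\omega^{P_r(q)}(E)\ge\eta_0$. Take $r=(4\Lambda)^{-j}R_0$ with $j$ large, and iterate (2.3) to get $\omega^{P_{R_0}(q_0)}(E)>0$. ∎

## 6. Proof of Theorem 2

It suffices to prove doubling for regular coefficients. Indeed, a uniform bound $\omega_j(\Delta(q,2r))\le C^2\omega_j(\Delta(q,r/2))$ gives $\omega(\Delta(q,2r))\le C^2\omega(\Delta(q,r))$ for the weak limit.

So assume that the coefficients are regular. Let $\tau$ be the exit time of $\gamma$ from $\Omega$. Let $\tau_\rho\le\rho^2$ be the first time that $d(\gamma_s,\gamma_0)=\rho$. Apply Corollary 4.3 to the probability of leaving $\Omega\cap B(p,\rho)$ through $\partial B(p,\rho)$. This gives
$$\mathbb P^p(\tau_\rho\le\tau)\le C(\delta(p)/\rho)^\vartheta.\tag{6.1}$$

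**Lemma 6.1.** *For $j\in\{0,1\}$, $p\in\Omega$ and all $N,\rho,\epsilon>0$,*
$$\mathbb P^p\Big(\tau_\rho\le\tau,\ \int_0^{\tau_\rho}h(\gamma_s)^j\,ds\le\epsilon\rho^{2+j}\Big)\le C_N\epsilon^N.$$

*Proof.* We first find $c_1\in(0,1)$ such that, for $\epsilon=c_1$, the probability is at most $1-c_1$. If $\delta(p)\le c\rho$ with $c$ small, this follows from (6.1).

Otherwise let $B=B(p,c\rho/2)$ and $r=c_Hc\rho/2$. The function
$$U(z)=\mathbb P^z\big(t(\gamma_{\tau_B})\le t(p)-r^2\big)$$
is a nonnegative solution in $B$, and equals $1$ at $p\circ(0,0,-r^2)$. By (H), $U(p)\ge1/C$. So with probability at least $1/C$ the process stays for time $r^2$ in $B$, where $h\ge c\rho/2$. This proves the claim.

For $\epsilon\le c_1$, let $k=\lfloor(c_1/\epsilon)^{1/3}\rfloor$. On the event in the lemma, the triangle inequality shows that the process completes $k$ successive displacements of length $\rho/k$ by time $\tau_\rho\le\tau$. During each of them the integral of $h^j$ is at most $c_1(\rho/k)^{2+j}$. By the strong Markov property, the probability is at most $(1-c_1)^k\le C_N\epsilon^N$. For $\epsilon>c_1$ the assertion is trivial. ∎

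The next lemma is the only place where (S) is used.

**Lemma 6.2.** *Fix $N$. For every sufficiently large $R$ there are $\varepsilon_0,C_R>0$ with the following property. Suppose that $0\in\Sigma$ and that (S) holds for $|y_m-y_m'|\le R^2$. Then each $p\in\Omega$ with $\|p\|=R$ satisfies at least one of:*

*(i) $\omega^p(\Delta(0,1))\le R^{-N}$;*

*(ii) $w(P_1(0))\le C_Rw(p)$ for all solutions $w\ge0$ in $\Omega$.*

*Proof.* Suppose that the event $\mathcal G=\{\gamma_\tau\in\Delta(0,1)\}$ has $\mathbb P^p(\mathcal G)>R^{-N}$. Let $s_*=(t(p)-2)_+$. On $\mathcal G$ we have $s_*<\tau\le s_*+3$. We impose four conditions in turn. Each removes from $\mathcal G$ a set of probability at most $R^{-N}/4$.

1. *$\|\gamma_{s_*}\|\le R^{1/2}$.* Otherwise the process moves a distance $R^{1/2}-1$ between times $s_*$ and $\tau\le s_*+3$. Use the Markov property and Lemma 6.1 with $j=0$, exponent $N+1$ and $R$ large. Since $\|p\|=R$, it follows in particular that $s_*>0$.

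2. *$\int_0^{s_*}h(\gamma_s)\,ds\ge R^2$.* Condition 1 implies $\tau_{R/2}\le s_*<\tau$. Use Lemma 6.1 with $j=1$, $\rho=R/2$, $\epsilon=8/R$ and exponent $N+1$.

3. *$\|\gamma_s\|\le R'$ for $s\le s_*$.* Use (6.1) and $\delta(p)\le R$, choosing $R'=R'(R,N)$ large.

4. *$h(\gamma_s)\ge\eta$ for $s\le s_*$.* At these times $t(\gamma_s)\ge2$, so $d(\gamma_s,\Delta(0,1))\ge1$. Use the strong Markov property at the first time that $h\le\eta$, together with (6.1). The probability removed is at most $C\eta^\vartheta$. Choose $\eta=\eta(R,N)$ small.

Some trajectory therefore satisfies all four conditions. Fix one, and put
$$a=\frac{R^2}{2\int_0^{s_*}h(\gamma_s)\,ds}\le\frac12.$$
Subtract $a\,h(\gamma_s)e_m$ from its velocity on $[0,s_*]$, keeping the initial values of $Y$ and $t$. The new path has the same $x,y,t$ as the old one, and its $y_m$-coordinate differs by at most $R^2/2$. By (S), its height is at least $\eta/2-\varepsilon_0R^{2/3}$. Choose $\varepsilon_0=\eta R^{-2/3}/4$, so that the height is at least $\eta/4$.

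By condition 1, the new path ends at $t=2$ with $Y=-\frac12R^2e_m+O(R^{3/2})$. Continue it for one unit of time with the constant velocity that leads to $Y=-\frac23\Lambda e_m$. This velocity is $\frac12R^2e_m+O(R^{3/2})$. On the added segment $[\,\cdot\,]\le CR^{3/2}$, so $h\ge1$ there when $R$ is large.

The whole path joins the $(Y,t)$-coordinates of $p$ to those of $P_1(0)$. Lemma 2.1 gives (ii). ∎

**Doubling.** Iterating (2.3) until (5.2) applies, we find $k_0>0$ such that
$$\omega^{P_s(q')}(\Delta(q,r))\ge c\min\{1,r/s\}^{k_0}\qquad(r,s>0,\ q\in\Delta(q',s/4)).\tag{6.2}$$
In Lemma 6.2 take $N=k_0+1$, and fix a sufficiently large $R\ge8\max\{K_1^{k_0},\Lambda^3\}$. This fixes $\varepsilon_0$.

Let $P=P_{R_0}(q_0)$, $q\in\Delta(q_0,R_0/4)$ and $\mu(s)=\omega^P(\Delta(q,s))$. Note that $R_0\le d(P,q)\le2\Lambda R_0$. Given $r>0$, choose $s\ge2r$ with
$$s^{-k_0}\mu(s)\ge\tfrac12\sup_{s'\ge2r}(s')^{-k_0}\mu(s').\tag{6.3}$$
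Then $\mu(2r)\le2(2r/s)^{k_0}\mu(s)$. So it suffices to prove
$$\mu(s)\le C(s/r)^{k_0}\mu(r).\tag{6.4}$$

If $d(P,q)<Rs$, then $R_0<Rs$, and (6.4) follows from (6.2) and $\mu(s)\le1$.

Suppose instead that $d(P,q)\ge Rs$. Then $R^2s^3\le R_0^3$, so Lemma 6.2 applies after normalizing at $(q,s)$. For $p\in\Omega$ with $d(p,q)=Rs$ we obtain
$$\omega^p(\Delta(q,s))\le2R^{-N}\omega^p(\Delta(q,K_1Rs))+C(s/r)^{k_0}\omega^p(\Delta(q,r)).$$
In case (i) this follows from (5.2). In case (ii), (6.2) shows that the last term is at least $1$ if $C$ is large.

By the maximum principle, the inequality also holds at $P$. There (6.3) bounds the first term on the right by $4K_1^{k_0}R^{-1}\mu(s)\le\mu(s)/2$. This proves (6.4), and hence doubling.

**Estimate (1.1).** Return to general coefficients. Theorem 1(a) and doubling give the right inequality in (1.1) for surface balls centred in $\Delta(q_0,R_0/4)$ with radius at most $R_0/4$. By doubling it also holds for all dyadic cubes in $\Delta(q_0,R_0/8)$.

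For doubling measures the $A_\infty$ relation is symmetric [CF]: the right inequality on all dyadic subcubes of a cube implies the left one, with a possibly smaller $\theta$. Finally, a surface ball in $\Delta(q_0,cR_0)$ is covered by boundedly many such cubes of comparable size. By doubling they have comparable $\omega$-measure. So the left inequality holds for these balls too. ∎

## 7. Proof of Theorem 3

**The hypotheses.** Here $\psi=-(36k\,y_m)^{1/3}$. Let $q,q'\in\Sigma$ have $x_m$-coordinates $a,a'$. Put $e=|a'-a|$ and $\rho=[q^{-1}\circ q']$.

The $y_m$-coordinate of $q^{-1}\circ q'$ is $y_m'-y_m+(t'-t)a$, so $|y_m'-y_m|\le\rho^3+\rho^2|a|$. Also $a^2+aa'+a'^2\ge\frac14\max\{e,|a|\}^2$. Since $|a'^3-a^3|=36k|y_m'-y_m|$, we get
$$e\max\{e,|a|\}^2\le144k\,\rho^2(\rho+|a|).\tag{7.1}$$
If $e\ge\rho$, this gives $e^2\le288k\rho^2$. So (L) holds with $M=(288k)^{1/2}$.

If $q'\in\Delta(q,r)$ and $r\le|a|$, then (7.1) gives $e\le C_kr^2/|a|$. Therefore $\beta(q,r)\le C_k\min\{1,r/|a|\}$, and
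$$\int_0^R\beta(q,r)^2\,\frac{dr}r\le C_k\big(1+\log_+(R/|a|)\big).$$
The projection of a surface ball of radius $R$ to the variables $(x,y,t)$ has measure at most $CR^{n-3}$. So the part of that ball where $|x_m|<sR$ has $\sigma$-measure at most $Cs^3R^n$. Hence the integral of $\log_+(R/|x_m|)$ over the ball is at most $CR^n$. This proves (C), and (A) is trivial.

**Upper bound.** Let
$$U=|y_m|^{-k}\exp\Big(-\frac{x_m^3}{18|y_m|}\Big)\quad\text{for }y_m<0,\qquad U=0\quad\text{for }y_m\ge0.$$
Since $x_m>0$ on $\Omega_k\cap\{y_m\le0\}$, the function $U$ is smooth in $\Omega_k$. On $\Omega_k\cap\{y_m<0\}$ we have $x_m^3>36k|y_m|$, and so
$$\mathcal KU=\frac{x_m}{|y_m|}\Big(k-\frac13-\frac{x_m^3}{36|y_m|}\Big)U\le0.$$
Itô's formula and Fatou's lemma give $\int_{\{y_m<0\}}U\,d\omega^P\le U(P)$.

On $\Sigma\cap\{y_m<0\}$ we have $U=\exp(-2k)|y_m|^{-k}$. On $\Delta(q_r,r)$ we have $0<x_m<2r$, and hence $-r^3<y_m<0$. Therefore
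$$\omega^P(\Delta(q_r,r))\le\exp(2k)\,U(P)\,r^{3k}.\tag{7.2}$$

**Lower bound.** Let $z_\rho=(-\rho e_m,\frac23\rho^3e_m,\rho^2)$, so that $\|z_\rho\|=\rho$. The curve $s\mapsto z_{\sqrt{1-s}}$, $0\le s\le3/4$, is a smooth path in the open set
$$\mathcal O=\{y_m>0,\ x_m^3+36y_m>0\}.$$
This set is dilation invariant and is contained in every $\Omega_k$. Apply (H) along the path, and then dilate. We obtain $k_1=k_1(m)$, *independent of $k$*, such that
$$u(z_{\rho/2})\le2^{k_1}u(z_\rho)$$
for all $\rho>0$ and all nonnegative solutions of $\mathcal Ku=0$ in $\mathcal O$. Iterating until (5.2) applies gives
$$\omega^{z_\rho}(\Delta(0,r))\ge c_{k,\rho}\,r^{k_1}\qquad(0<r\le1).$$

Fix $\rho$ with $0<\rho^2<t(P)$. Start from the $(Y,t)$-coordinates of $P$, and move with constant velocity to $Y=\frac23\rho^3e_m$. If this is done quickly enough, the velocity has so large an $x_m$-component that the path stays in $\Omega_k$. Then wait with velocity zero until $t=\rho^2$. Lemma 2.1 gives $u(z_\rho)\le C_{k,P}\,u(P)$ for nonnegative solutions in $\Omega_k$.

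Since $\|q_r\|=r$, we conclude that
$$\omega^P(\Delta(q_r,2r))\ge\omega^P(\Delta(0,r))\ge c_{k,P}\,r^{k_1}.$$
Together with (7.2), this proves the theorem whenever $3k>k_1$. ∎

## 8. The hypotheses of [LN1] imply ours

If $\psi$ is independent of $y_m$, then (S) is trivial, and the Lipschitz condition of [LN1] implies (L). The ball $\Delta(q,r)$ projects into a ball of radius $Cr$ in the variables $(x,y,t)$, with fibres of length at most $Cr^3$. Hence $\beta(q,r)\le C\gamma_\psi(x,y,t,Cr)$, where $\gamma_\psi$ is the flatness coefficient of [LN1] at the projection of $q$. The Carleson condition on $\gamma_\psi^2$ thus gives the $\beta$-part of (C). (In Definition 1 of the arXiv version of [LN1], the ball of integration $\mathcal B_\lambda$ in that condition should be read as $\mathcal B_r$.)

For the coefficients, let $r=\delta(p)/30$, and let $z=(X,Y,t)$ satisfy $\|z\|\le2r$. With $s=4r^2$ and $V=-Y/s$,
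$$z=(0,0,t)\circ(X,0,0)\circ(V,0,0)\circ(0,0,s)\circ(-V,0,0)\circ(0,0,-s).$$
The norms of the six factors sum to at most $14r$. Right multiplication by each factor is a measure-preserving flow, either of $T$ or of a constant vector field in $X$. Apply the fundamental theorem of calculus along these flows to $A(p'\circ z)-A(p')$, and average over $p'\in B_p$ and over $z$. This gives
$$\alpha(p)^2\le C\delta(p)^{-n-1}\int_{B(p,\delta(p)/2)}\big(\delta^2|\nabla A|^2+\delta^4|TA|^2\big).$$
By Fubini's theorem, the two Carleson conditions on $A$ in [LN1] imply the $\alpha$-part of (C).
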